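\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\mo}[2]{[#1]_{#2}}

\title{The height of a relative of cyclotomic polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a product $N=p_1\cdots p_n$ of distinct primes, Liu attached the polynomial $P_N(x)=(1-x^N)\prod_{i<j}(1-x^{N/(p_ip_j)})/\prod_i(1-x^{N/p_i})$, and he proved that its largest possible height is $2^{n^2/2+O(n\log n)}$. We prove this in a few lines. The upper bound is a direct count. The lower bound comes from the value $P_N(-1)$, and it shows that the product of the first $n$ odd primes already attains this growth rate. In two supplementary sections we also give short proofs of Liu's formula for the coefficients and of his theorem that height 1 occurs for every $n$.
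\end{abstract}

\section{Introduction}

The \emph{height} $H(f)$ of a polynomial $f=\sum a_kx^k$ is $\max_k|a_k|$. For distinct primes $p$, $q$, $r$, the cyclotomic polynomial $\Phi_{pq}(x)$ has height 1 (see \cite{LamLeung}), and so does $(1-x)\Phi_{pqr}(x)$, by a theorem of Gallot and Moree \cite{GallotMoree}. Liu \cite{Liu} recognized these as the cases $n=2$ and $n=3$ of
\[P_N(x)=\frac{(1-x^N)\prod_{1\leq i<j\leq n}(1-x^{N_{ij}})}{\prod_{i=1}^n (1-x^{N_i})}.\]
Here $N$ is the product of $n\geq 2$ distinct primes $p_1,\dots,p_n$, and $N_i=N/p_i$ and $N_{ij}=N/(p_ip_j)$. Write $M(n)$ for the supremum of $H(P_N)$ over all choices of the $n$ primes. Liu's main theorem \cite[Theorem 5.4]{Liu} says that $M(n)$ is finite and
\[M(n)=2^{\frac12n^2+O(n\log n)}.\]

Liu obtains the upper bound from a recursion that adjoins one prime at a time. For the lower bound, he shows that the coefficients are constant on certain regions, changes the primes so as to enlarge the regions, and then builds a large coefficient by induction. Bzd\k{e}ga \cite[Theorem 5]{BzdegaCircle} gave a shorter proof of the lower bound, the simplest that we know of. Using Dirichlet's theorem, he chooses primes with $p_j\equiv 2(j-i)\pmod{p_i}$ for $i<j$. He then finds a point of the unit circle by the Chinese remainder theorem and estimates each factor of $P_N$ there as $p_1\to\infty$.

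We also evaluate $P_N$ on the unit circle, but we use small primes instead of large ones. Passing from a value of $P_N$ to a coefficient costs a factor of roughly $N$. Bzd\k{e}ga's construction recovers this factor by making the denominator of $P_N$ very small while keeping the numerator large. If $N$ is the product of the first $n$ odd primes, however, then $N=2^{O(n\log n)}$ is absorbed by the error term. Only the numerator matters, and we can take $x=-1$. This removes Dirichlet's theorem, the congruences, the trigonometric estimates and the limit. Evaluation at a fixed root of unity is a familiar tool for $\Phi_N$ itself; see \cite{BHM}, where fifth roots of unity are used to reprove a lower bound of Vaughan.

For the upper bound we replace the recursion by a count of the representations of an integer as a sum of the $N_i$. Such representations appear in \cite{Tripathi}, and Bzd\k{e}ga \cite{BzdegaHeight} uses them to bound the first $N$ coefficients of a related power series.

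The whole proof of the main theorem is in Sections 2 and 3. The remaining sections treat two other results of \cite{Liu}. Section 4 derives the formula for the coefficients by making our count exact, and Section 5 uses it to give an explicit family with height 1. We do not revisit Liu's tables for $n=3$ or his result that $M(4)=2$.

\section{Preliminaries}

The only fact about the distribution of primes needed for the main theorem is Chebyshev's estimate that the $n$th prime is $O(n\log n)$ \cite[Theorem 9]{HardyWright}. Any polynomial bound would do.

For completeness, we include the root count from \cite[Proposition 2.1]{Liu}.

\begin{lemma}\label{poly}
$P_N(x)$ is a polynomial of degree less than $n^2N$.
\end{lemma}
\begin{proof}
Suppose that $\zeta^{N_i}=1$ for exactly $m\geq1$ indices $i$. Then $\zeta^N=1$, and $\zeta^{N_{ij}}=1$ for each pair of these indices because $N_{ij}=\gcd(N_i,N_j)$. So at $\zeta$ the denominator vanishes to order $m$, and the numerator to order at least $1+\binom m2\geq m$. Hence $P_N$ is a polynomial. Its degree is less than that of the numerator, which is at most $\bigl(1+\binom n2\bigr)N\leq n^2N$.
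\end{proof}

\section{Asymptotics of $M(n)$}

Let $r(k)$ be the coefficient of $x^k$ in the power series $1/\prod_{i=1}^n(1-x^{N_i})$. It is the number of solutions in nonnegative integers of
\begin{equation}\label{rep}
c_1N_1+\dots+c_nN_n=k.
\end{equation}

\begin{prop}\label{upper}
For every $N$, we have $H(P_N)\leq 2^{\binom n2+1}n^{2n}$.
\end{prop}
\begin{proof}
Let $k<n^2N$. Reducing \eqref{rep} modulo $p_i$ gives $c_iN_i\equiv k$, which determines $c_i$ modulo $p_i$. Also $0\leq c_i\leq k/N_i<n^2p_i$. This leaves at most $n^2$ choices for each $c_i$, so $r(k)\leq n^{2n}$.

The numerator of $P_N$ expands into $2^{\binom n2+1}$ terms $\pm x^d$ with $d\geq0$. As $\deg P_N<n^2N$, each nonzero coefficient of $P_N$ is therefore a sum of $2^{\binom n2+1}$ numbers $\pm r(k)$ with $k<n^2N$.
\end{proof}

\begin{prop}\label{lower}
For odd $N$, we have $H(P_N)\geq 2^{\binom{n-1}2}/(n^2N)$.
\end{prop}
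\begin{proof}
The exponents $N$, $N_i$ and $N_{ij}$ are all odd, so every binomial in the definition of $P_N$ equals 2 at $x=-1$. Since $P_N$ has at most $n^2N$ terms,
\[n^2N\cdot H(P_N)\geq P_N(-1)=2^{1+\binom n2-n}=2^{\binom{n-1}2}.\qedhere\]
\end{proof}

\begin{thm}[Liu]\label{main}
$M(n)$ is finite for every $n\geq2$, and $M(n)=2^{\frac12n^2+O(n\log n)}$.
\end{thm}
\begin{proof}
Proposition~\ref{upper} gives finiteness and the upper bound. For the lower bound, apply Proposition~\ref{lower} to the product $N$ of the first $n$ odd primes, which is $2^{O(n\log n)}$ by Chebyshev's estimate.
\end{proof}

\begin{rmk}
The proof gives more: for any fixed $C$, the estimate $H(P_N)=2^{\frac12n^2+O(n\log n)}$ holds for \emph{every} odd squarefree $N\leq n^{Cn}$ with $n$ prime factors. We have not tried to optimize the implied constants.
\end{rmk}

\section{Coefficients of $P_N(x)$}

An exact count of the solutions of \eqref{rep} leads to Liu's description of the coefficients. As in \cite{Liu}, let $\mo cm$ be the least nonnegative residue of $c$ modulo $m$, and let $\overline P_N$ be the remainder of $P_N$ on division by $1-x^N$. A statement in braces stands for 1 if it is true and 0 if it is false.

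We identify a graph $A$ on $[n]=\{1,\dots,n\}$ with its set of edges $ij$, and we put $N_A=\sum_{ij\in A}N_{ij}$. For a function $F$ on these graphs, let
\[\langle F\rangle=\sum_A(-1)^{|A|}F(A).\]
If there is an edge whose presence does not affect $F$, then the terms cancel in pairs and $\langle F\rangle=0$.

Choose integers $w_{ij}$, for $i\neq j$, such that $w_{ij}p_j+w_{ji}p_i=1$. Equivalently, $N_{ij}=w_{ij}N_i+w_{ji}N_j$. Given $0\leq k<N$, write $k=\sum_i h_iN_i$ with $h_i\in\mathbf Z$, which is possible since $\gcd(N_1,\dots,N_n)=1$. Define
\[y_i(A)=\biggl\lfloor\frac1{p_i}\Bigl(h_i-\sum_{j:\,ij\in A}w_{ij}\Bigr)\biggr\rfloor
\qquad\text{and}\qquad D_i=\Bigl\langle\prod_{j\neq i}y_j\Bigr\rangle.\]
The edge $ij$ affects only $y_i$ and $y_j$. Thus $\langle F\rangle=0$ for every monomial $F$ in $y_1,\dots,y_n$ that omits two of the variables. In particular, adding a constant to one of the $y_j$ changes none of the $D_i$.

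\begin{prop}\label{formula}
The coefficient of $x^k$ in $\overline P_N(x)$ is $D_1+\dots+D_n$.
\end{prop}
\begin{proof}
Fix a large integer $t$. The coefficient we want is that of $x^{k+tN}$ in $P_N(x)/(1-x^N)$, namely $\sum_A(-1)^{|A|}r(k+tN-N_A)$. By the definition of $y_i=y_i(A)$,
\[k+tN-N_A=\sum_i b_iN_i+(t+y_1+\dots+y_n)N\]
for some integers $0\leq b_i<p_i$. The representations \eqref{rep} of this number are given by $c_i=b_i+p_id_i$, where the $d_i$ are nonnegative integers with sum $t+y_1+\dots+y_n$. Hence the coefficient equals
\[\biggl\langle\binom{t+y_1+\dots+y_n+n-1}{n-1}\biggr\rangle.\]
The binomial coefficient is a polynomial in the $y_i$ whose part of highest degree is $(y_1+\dots+y_n)^{n-1}/(n-1)!$. Its only monomials that omit fewer than two variables are the products $\prod_{j\neq i}y_j$, and each has coefficient~1.
\end{proof}

A particular choice of the $w_{ij}$ gives \cite[Theorem 3.2 and Corollary 3.3]{Liu}.

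\begin{cor}[Liu]
Let $S$ be an orientation of the complete graph on $[n]$, regarded as a set of ordered pairs, and put
\[f_i(k)=\prod_{j\neq i}\Bigl(\{\mo{kN_j^{-1}}{p_j}<\mo{p_i^{-1}}{p_j}\}-\{(j,i)\in S\}\Bigr).\]
For $0\leq k<N$, the coefficient of $x^k$ in $\overline P_N(x)$ is $\sum_i\sum_A(-1)^{|A|}f_i(k-N_A)$, where $A$ runs over the graphs on $[n]\setminus\{i\}$. It is therefore determined by the relative order, for each $j$, of $\mo{kN_j^{-1}}{p_j}$ and the residues $\mo{\sum_{l\in T}p_l^{-1}}{p_j}$ with $T\subseteq[n]\setminus\{j\}$.
\end{cor}
\begin{proof}
Since $p_i\mo{p_i^{-1}}{p_j}+p_j\mo{p_j^{-1}}{p_i}=p_ip_j+1$, we may take $w_{ji}=\mo{p_i^{-1}}{p_j}-p_j\{(j,i)\in S\}$. In $D_i$, fix the set $A$ of edges that avoid $i$, and put $s_j=\sum_{l:\,jl\in A}w_{jl}$. The sum over the choices of edges at $i$ factors as
\[(-1)^{|A|}\prod_{j\neq i}\biggl(\biggl\lfloor\frac{h_j-s_j}{p_j}\biggr\rfloor-\biggl\lfloor\frac{h_j-s_j-w_{ji}}{p_j}\biggr\rfloor\biggr).\]
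This is $(-1)^{|A|}f_i(k-N_A)$, because $h_j-s_j\equiv(k-N_A)N_j^{-1}\pmod{p_j}$. For fixed $S$, the $j$th factor depends only on whether $h_j\equiv kN_j^{-1}$ lies in the cyclic interval $[s_j,s_j+p_i^{-1})$ modulo $p_j$. This proves the last assertion.
\end{proof}

\section{$P_N(x)$ with height 1}

Liu's examples of height 1 \cite[Section 6]{Liu} are built by alternately enlarging all the primes chosen so far and adjoining a prime congruent to 1 modulo their product. We show that the enlargements can be left out. Congruences of this kind also occur in the work of Kaplan \cite{Kaplan} and Elder \cite{Elder} on cyclotomic polynomials of height 1. The induction becomes short once we bound all subset sums of the $D_i$ together with one extra term.

\begin{lemma}\label{subsets}
Let $n\geq1$, and let $t_i$ and $w_{ij}$ be real numbers such that
\begin{equation}\label{dominant}
w_{ij}\geq0\quad\text{and}\quad -w_{ji}\geq\sum_{l>i,\ l\neq j}|w_{jl}|\qquad\text{for }1\leq i<j\leq n.
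\end{equation}
Put $z_i(A)=\{\sum_{j:\,ij\in A}w_{ij}\leq t_i\}$, and let $D_0=-\langle z_1\cdots z_n\rangle$ and $D_i=\langle\prod_{j\neq i}z_j\rangle$ for $i\in[n]$. Then every subset sum of $D_0,D_1,\dots,D_n$ is $-1$, $0$ or $1$.
\end{lemma}
\begin{proof}
If $n=1$, then $D_0$ is $0$ or $-1$, and $D_1=1$. Let $n>1$, and write $e_j=\{1j\in A\}$ for $j>1$. By \eqref{dominant} with $i=1$, if $z_j=1$ for some graph with $e_j=0$, then $z_j=1$ for every graph with $e_j=1$. So there is a $c_j\in\{0,1\}$ such that $e_j=c_j$ forces $z_j=c_j$. When $e_j=1-c_j$, the function $z_j$ becomes a function $z_j'$ on graphs with vertices $2,\dots,n$. The $z_j'$ again satisfy the hypotheses, so by induction the conclusion holds for the corresponding numbers $D_0',D_2',\dots,D_n'$.

The function $z_1$ depends only on $e_2,\dots,e_n$, and it is weakly decreasing in each. Let $\gamma$ be its value at $(1-c_2,\dots,1-c_n)$, and let $\gamma_j$ be its value after $e_j$ alone is changed to $c_j$. Split each of the sums $D_0,\dots,D_n$ according to $(e_2,\dots,e_n)$. A part vanishes if two of $z_2,\dots,z_n$ are forced or omitted, since the edge between those two vertices then has no effect. Up to the common sign $(-1)^{\sum_j(1-c_j)}$, the remaining parts give
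\[D_0=\gamma D_0'+\sum_{j>1}\gamma_jc_jD_j',\qquad
D_1=-D_0'-\sum_{j>1}c_jD_j',\qquad
D_j=(\gamma-\gamma_j)D_j'\quad(j>1).\]

If $\gamma=0$, monotonicity gives $\gamma_jc_j=0$ for all $j>1$. Then each of $D_0',D_2',\dots,D_n'$ occurs in at most one of these formulas, with coefficient $-1$. So every subset sum of the $D_i$ is the negative of a subset sum of the $D_i'$.

If $\gamma=1$, monotonicity gives $(1-\gamma_j)(1-c_j)=0$ for all $j>1$, and hence
\[D_0+D_1+\dots+D_n=\sum_{j>1}(1-\gamma_j)(1-c_j)D_j'=0.\]
By passing to the complement, we need only consider subsets that omit $D_1$. Their sums are subset sums of the $D_i'$, because $\gamma_jc_j$ and $1-\gamma_j$ are never both 1.
\end{proof}

For every $m$ there are infinitely many primes congruent to 1 modulo $m$ (a special case of Dirichlet's theorem), so primes as in the next theorem exist for every $n\geq2$.

\begin{thm}
Put $p_0=1$, and suppose that $p_j>np_{j-1}$ and $p_j\equiv1\pmod{p_0p_1\cdots p_{j-1}}$ for $1\leq j\leq n$. Then $H(P_N)=1$.
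\end{thm}
\begin{proof}
All the primes exceed $n$, so $\sum_{j>i}N_{ij}<N_i$ for each $i$. Thus $\deg P_N<N$ and $\overline P_N=P_N$. We apply Proposition~\ref{formula} with $w_{ij}=1$ and $w_{ji}=-(p_j-1)/p_i$ for $i<j$.

Fix $j$. In the list $(p_j-1)/p_0,\dots,(p_j-1)/p_{j-1}$, each term is at least twice the next, and the last is at least $n$. Therefore
\[\frac{p_j-1}{p_i}\geq\sum_{i<l<j}\frac{p_j-1}{p_l}+(n-j)=\sum_{l>i,\ l\neq j}|w_{jl}|\qquad\text{for }0\leq i<j.\]
The cases $i\geq1$ give \eqref{dominant}. The case $i=0$ shows that $y_j$ exceeds its minimum $m_j$ by at most 1. So $y_j-m_j$ is the function $z_j$ of Lemma~\ref{subsets} with $t_j=h_j-(m_j+1)p_j$. Subtracting the constants $m_j$ does not change $D_1,\dots,D_n$, and the lemma shows that every coefficient $D_1+\dots+D_n$ of $P_N$ is $-1$, $0$ or $1$. Finally, $P_N(0)=1$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BzdegaHeight}
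B.~Bzd\k{e}ga. On the height of cyclotomic polynomials. arXiv:1012.3897.

\bibitem{BzdegaCircle}
B.~Bzd\k{e}ga. Products of cyclotomic polynomials on unit circle. arXiv:1606.07622.

\bibitem{BHM}
B.~Bzd\k{e}ga, A.~Herrera-Poyatos, and P.~Moree. Cyclotomic polynomials at roots of unity. arXiv:1611.06783.

\bibitem{Elder}
S.~Elder. Flat cyclotomic polynomials: a new approach. arXiv:1207.5811.

\bibitem{GallotMoree}
Y.~Gallot and P.~Moree. Neighboring ternary cyclotomic coefficients differ by at most one. \emph{J. Ramanujan Math. Soc.}, 24:235--248, 2009.

\bibitem{HardyWright}
G.~H. Hardy and E.~M. Wright. \emph{An Introduction to the Theory of Numbers}. Oxford University Press, sixth edition, 2008.

\bibitem{Kaplan}
N.~Kaplan. Flat cyclotomic polynomials of order three. \emph{J. Number Theory}, 127:118--126, 2007.

\bibitem{LamLeung}
T.~Y. Lam and K.~H. Leung. On the cyclotomic polynomial $\Phi_{pq}(X)$. \emph{Amer. Math. Monthly}, 103:562--564, 1996.

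\bibitem{Liu}
R.~I. Liu. Coefficients of a relative of cyclotomic polynomials. \emph{Acta Arith.}, 165:301--325, 2014. Statement numbers refer to arXiv:1209.6026.

\bibitem{Tripathi}
A.~Tripathi. On a linear Diophantine problem of Frobenius. \emph{Integers}, 6:A14, 2006.

\end{thebibliography}

\end{document}
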